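# A Tight Approximation Algorithm for the Pathwidth-One Vertex Deletion Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $2$-approximation algorithm for deleting a minimum cost set of vertices from a graph so that what remains has pathwidth at most one. The best ratio previously available was $3$, and no constant below $2$ is possible under the Unique Games Conjecture. The algorithm follows the local ratio template used by Aprile, Drescher, Fiorini and Huynh for cluster vertex deletion. Its new ingredient is an explicit cost function under which every minimal solution is within a factor $2$ of optimal.

Our second result uses linear programming. With unit costs, we obtain ratio $21/10$ for deletion to any hereditary class of pseudoforests for which the problem is tractable on graphs of treewidth two.

## 1. Introduction

A *caterpillar* is a tree in which every vertex has at most two neighbors that are not leaves. A graph has pathwidth at most one exactly when it is a *caterpillar forest*, that is, when all its components are caterpillars. We call $X\subseteq V(G)$ a *hitting set* of a graph $G$ if $G-X$ is a caterpillar forest. In the *pathwidth-one vertex deletion* problem (POVD), the input is a graph $G$ with costs $c:V(G)\to\mathbb Q_{\ge0}$. The goal is a hitting set $X$ that minimizes $c(X):=\sum_{v\in X}c(v)$. We write $\mathrm{OPT}(G,c)$ for this minimum.

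The *spider* is the tree obtained from $K_{1,3}$ by subdividing each edge once. A set is a hitting set if and only if it meets every cycle and every spider subgraph.

POVD is the first nontrivial case of deletion to bounded pathwidth. The two closest problems are Vertex Cover (pathwidth zero) and Feedback Vertex Set (treewidth one). Both have $2$-approximation algorithms, the latter by Bafna, Berman and Fujito [3] and by Becker and Geiger [5]. For POVD, the best ratio we know of is $3$. It is obtained by computing a $2$-approximate feedback vertex set and then solving the remaining forest exactly.

POVD is at least as hard to approximate as Vertex Cover. Given a graph $G$, attach to each vertex two new paths with two edges each. Every vertex cover of $G$ is a hitting set of the new graph. Conversely, for each edge $uv$ of $G$, a hitting set must contain $u$, $v$, or a vertex attached to one of them. So it yields a vertex cover that is no larger. By Khot and Regev [17], approximating POVD within $2-\varepsilon$ is therefore UGC-hard, even with unit costs. A recent preprint [18] announces NP-hardness of this threshold for Vertex Cover, which would carry over in the same way.

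### 1.1. Our contribution

We determine the optimal ratio.

**Theorem 1.** *POVD has a deterministic $2$-approximation algorithm.*

The algorithm uses the local ratio technique [4], in the form in which Aprile, Drescher, Fiorini and Huynh [1] applied it to cluster vertex deletion. Following them, we call a cost function $c_H$ on a graph $H$ *$2$-good* if it is nonnegative, not identically zero, and
$$c_H(X)\le 2\,\mathrm{OPT}(H,c_H)$$
for every inclusionwise minimal hitting set $X$ of $H$.

**Algorithm 1.** On input $(G,c)$, return a minimal hitting set of $G$ as follows.

1. If $G$ is a caterpillar forest, return $\varnothing$.
2. Otherwise, if some vertex $u$ has $c(u)=0$, recurse on $G-u$ to obtain $X'$. Return $X'$ if it is a hitting set of $G$, and $X'\cup\{u\}$ if not.
3. Otherwise, take a component $H$ of $G$ that is not a caterpillar. Find a $2$-good cost function $c_H$ on $H$, and extend it by zero to $G$. Let $\lambda$ be the largest number with $c-\lambda c_H\ge0$. Return the result of recursing on $(G,c-\lambda c_H)$.

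Step 3 is made possible by the following theorem.

**Theorem 2.** *Every connected graph $H$ that is not a caterpillar has a $2$-good cost function, which can be found in polynomial time.*

Our analysis, like that of [1], concerns minimal solutions. A minimal solution cannot contain a vertex together with all its neighbors. The authors of [1] design a cost function around a root vertex so that the single unit saved in this way brings the ratio down to exactly $2$.

In POVD, long cycles are obstructions, so we define our cost function on a whole component and use minimality at all deleted vertices simultaneously. We need a finer statement, which says how many surviving neighbors a deleted vertex has and where they lie (Lemma 8).

We then turn to other target classes. A *pseudoforest* is a graph with at most one cycle in each component. A class is *hereditary* if it is closed under taking induced subgraphs. For such a class $\mathcal C$, the problem $\mathcal C$-Deletion asks for a smallest set $X$ with $G-X\in\mathcal C$.

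**Theorem 3.** *Let $\mathcal C$ be a hereditary class of pseudoforests such that $\mathcal C$-Deletion is solvable in polynomial time on graphs of treewidth at most $2$. Then $\mathcal C$-Deletion has a deterministic $21/10$-approximation algorithm on all graphs.*

The tractability hypothesis holds whenever $\mathcal C$ is definable in monadic second-order logic [2]. Examples include forests of bounded degree, of bounded diameter, or of bounded pathwidth, and indeed every minor-closed class of forests. Unlike Theorem 1, this result is restricted to unit costs and is not known to be tight. The family contains Vertex Cover, so under the UGC the constant $21/10$ cannot be lowered below $2$.

### 1.2. Comparison to previous works

Philip, Raman and Villanger [19] observed that once triangles, $4$-cycles and spiders have been hit, each component has at most one cycle. This gives a $7$-approximation for POVD.

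The $3$-approximation described above is an instance of a standard scheme: first reach bounded treewidth, then solve exactly (see for instance [16]). Combined with the $2$-approximation for pseudoforest deletion [13], the scheme gives ratio $3$ for every class in Theorem 3. We know of no better general bound.

Our cost function starts from the costs $\deg(v)-1$, which are familiar from Feedback Vertex Set [3, 9]. On their own, these costs are not $2$-good for POVD. Take a Hamiltonian cubic graph on $n$ vertices and subdivide each edge twice. The $n$ original vertices form a minimal hitting set of cost $2n$. Deleting one subdivision vertex from each edge outside a Hamiltonian path gives a hitting set of cost $n/2+1$. The ratio thus tends to $4$.

We repair this by lowering the cost of a vertex by $1/2$ for certain edges along which its deletion creates an end of a caterpillar. The lower bound survives the change because a caterpillar has only two ends.

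### 1.3. Other related works

POVD has mainly been studied in parameterized complexity. It has single-exponential algorithms and polynomial kernels [19, 10]. For kernels for larger pathwidth, see Ghazy, Greilhuber, Hartmann and Sharma [14]. Constant-factor approximations for deletion to minor-closed classes of bounded treewidth were given by Fomin, Lokshtanov, Misra and Saurabh [12] and improved by Gupta, Lee, Li, Manurangsi and Włodarczyk [16]. These general results do not give ratio $2$.

Caterpillar forests are exactly the triangle-free interval graphs. Hence Theorem 1 gives ratio $2$ for weighted interval vertex deletion on triangle-free graphs. On general graphs with unit costs, Cao [6] obtained ratio $8$.

### 1.4. Overview of the proof

We remove the pendant vertices of $H$ and mark some arcs of the remaining graph. The marks define a cost function $c_H$ and a number $\Lambda$. Lemma 6 shows that every hitting set costs at least $\Lambda$, by proving that each surviving component is charged at most twice. Lemma 9 shows that every minimal hitting set costs at most $2\Lambda$. This is a discharging argument in which each surviving component collects two units.

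Section 2 proves Theorem 2. Section 3 analyzes Algorithm 1 and proves Theorem 1. Section 4 proves Theorem 3, and Section 5 lists open questions.

## 2. Finding $2$-good cost functions

Throughout this section, $H$ is a connected graph that is not a caterpillar. A vertex of degree $1$ in $H$ is *pendant*. We reserve the word *leaf* for vertices of degree $1$ in the subgraph under discussion.

Let $B$ be the set of non-pendant vertices. We call $H[B]$ the *body* of $H$. For $v\in B$, let $d(v)$ be the degree of $v$ in the body, and let $L(v)$ be the set of pendant neighbors of $v$. A vertex $v\in B$ is

- a *tip* if $d(v)=1$, in which case $L(v)\neq\varnothing$;
- *bare* if $d(v)=2$ and $L(v)=\varnothing$.

### 2.1. Restricting to bodies with a vertex of degree at least $3$

The body is connected. It is neither empty nor a path, since $H$ is not a caterpillar. So either it is a cycle, or it has a vertex $v$ with $d(v)\ge3$.

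**Lemma 4.** *If the body is a cycle, then the function equal to $1$ on $B$ and $0$ elsewhere is $2$-good.*

*Proof.* Every hitting set meets $B$, and every single vertex of $B$ is a hitting set. So all minimal hitting sets have cost $1$. ∎

For the rest of the section, we assume that $d(v)\ge 3$ for some $v\in B$.

### 2.2. The cost function

An *arc* is an ordered pair $(x,u)$ of adjacent vertices of $B$. Its *tail* is $x$ and its *head* is $u$. We mark arcs by three rules.

- **(M1)** Mark $(x,u)$ if $d(u)\le2$ and $L(u)\ne\varnothing$.
- **(M2)** Mark $(x,u)$ if $u$ is bare and its neighbor $s\neq x$ has $d(s)\le2$.
- **(M3)** Consider each ordered pair of distinct vertices $x,s\in B$ such that $d(s)=3$ and at least two body neighbors of $s$ belong to $\{x\}\cup\{\text{bare neighbors of }x\}$. Choose one bare common neighbor $u$ of $x$ and $s$, and mark $(x,u)$.

In (M3), the required vertex $u$ always exists. Note two consequences of the rules. The head of every marked arc has $d\le2$. Also, if $d(s)\ge3$, then for each $x$ at most one marked arc goes from $x$ to a bare common neighbor of $x$ and $s$.

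Let $m(v)$ be the number of marked arcs with tail $v$. For $v\in B$, define
$$
c_H(v):=d(v)-1-\frac{m(v)}2+\begin{cases}1/2&\text{if $v$ is a tip,}\\0&\text{otherwise.}\end{cases}
$$
For $p\in L(u)$, let $c_H(p):=1/(2|L(u)|)$ if $d(u)\le2$, and $c_H(p):=0$ otherwise.

Since $m(v)\le d(v)$, the function $c_H$ is nonnegative, and it is positive at every $v$ with $d(v)\ge3$. Let $\tau$ be the number of tips, and put
$$\Lambda:=|E(H[B])|-|B|+\frac\tau2 .$$

Given a hitting set $X$, we use the following notation.

- $Y:=B\cap X$ and $R:=B\setminus X$.
- $k$ is the number of components of the forest $H[R]$, and $e(Y)$ is the number of edges inside $Y$.
- $r(v)$ is the number of neighbors of $v$ in $R$.
- $m(Y):=\sum_{x\in Y}m(x)$.
- $\tau_Y$ and $\tau_R$ are the numbers of tips in $Y$ and in $R$.

**Lemma 5.** *Every hitting set $X$ satisfies*
$$c_H(X)-\Lambda=e(Y)+k+c_H(X\setminus B)-\frac{m(Y)+\tau_R}{2},\tag{1}$$
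$$2\Lambda-c_H(X)=\sum_{x\in Y}\bigl(r(x)-1\bigr)+\frac{m(Y)}2+\tau_R+\frac{\tau_Y}2-c_H(X\setminus B)-2k.\tag{2}$$

*Proof.* Let $\chi:=|E(H[B])|-|B|$. The forest $H[R]$ has $|R|-k$ edges, so
$$\chi=e(Y)+\sum_{x\in Y}(r(x)-1)-k .$$
It follows that
$$\sum_{x\in Y}(d(x)-1)=2e(Y)+\sum_{x\in Y}(r(x)-1)=\chi+e(Y)+k.$$
Hence $c_H(X)=\chi+e(Y)+k-m(Y)/2+\tau_Y/2+c_H(X\setminus B)$. Both identities now follow from $\Lambda=\chi+(\tau_Y+\tau_R)/2$. ∎

### 2.3. A lower bound for all hitting sets

**Lemma 6.** *Every hitting set $X$ of $H$ has $c_H(X)\ge\Lambda$.*

*Proof.* Place a token on each tip in $R$. For each marked arc with tail in $Y$, place a token on its head. By (1), it suffices to show that the number of tokens is at most
$$2e(Y)+2k+2c_H(X\setminus B).$$

At most $2e(Y)$ tokens lie on $Y$. A vertex $u\in R$ that carries a token has $d(u)\le2$, and it carries at most $2-r(u)$ tokens. So a one-vertex component of $H[R]$ carries at most two tokens. In a larger component, tokens lie only on leaves, one per leaf.

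Let $u$ be such a leaf with a token. If $\varnothing\ne L(u)\subseteq X$, then $u$ contributes $1$ to $2c_H(X\setminus B)$, and this accounts for its token. Otherwise call $u$ *active*. It remains to show that each component $K$ of $H[R]$ has at most two active leaves.

Suppose that $u_1,u_2,u_3$ are distinct active leaves of $K$. The tree $K$ has a vertex $s$ from which the paths to $u_1,u_2,u_3$ start with three different edges. Since $H-X$ is a caterpillar forest, one of these three neighbors of $s$ is a leaf of $H-X$. It is then also a leaf of $K$, so we may assume that it is $u_1$.

As $u_1$ is a leaf of $H-X$, we have $L(u_1)\subseteq X$. As $u_1$ is active, this forces $L(u_1)=\varnothing$. Thus $u_1$ is bare, and its token comes from a marked arc $(x,u_1)$ with $x\in Y$.

Since $d(s)\ge3$, this arc was marked by (M3) for the pair $x,s$. So $d(s)=3$, and all three body neighbors of $s$ lie in $K$. None of them is $x$. By the condition in (M3), a second one is therefore a bare neighbor of $x$.

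That vertex is a leaf of $K$, so it equals $u_2$ or $u_3$. Its token can only come from a marked arc with tail $x$. But then two marked arcs go from $x$ to bare common neighbors of $x$ and $s$, a contradiction. ∎

### 2.4. An upper bound for minimal hitting sets

In this subsection, $X$ is a minimal hitting set. A *piece* is a component of $H-X$ that meets $B$. There are exactly $k$ pieces.

A vertex $u$ of a piece $K$ is a *port* if attaching to $u$ a new path with two edges turns $K$ into another caterpillar. We use two immediate facts.

- If $K$ is a star (possibly with just one or two vertices), then all its vertices are ports.
- Otherwise the non-leaves of $K$ form a path with at least two vertices. For each endpoint $s$ of this path, $s$ and the leaves of $K$ adjacent to it form an *end* of $K$ with *center* $s$. The two ends are disjoint, and all their vertices are ports.

**Lemma 7.** *Let $u\in B$ with $L(u)\cap X\ne\varnothing$. Then $u\in R$, $u$ is not a port, and $r(u)=1$.*

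*Proof.* Let $p\in L(u)\cap X$. By minimality, $p$ cannot be put back. Putting it back would be harmless if $u$ were in $X$, or a port, or a vertex of degree at least $2$ in its piece. So $u$ is a leaf of a piece that is not a star. Its unique neighbor in that piece is not a leaf, and hence lies in $B$. ∎

An *exit* is an edge $xu$ where $x\in Y$ and $u\in R$ is a port. It is an exit *of* the piece containing $u$, located *at* $u$. We call it *marked* if the arc $(x,u)$ is marked. By Lemma 7, every edge between a port in $R$ and a vertex outside its piece is an exit.

**Lemma 8.** *Let $x\in Y$. Then $r(x)\ge1$, and if $r(x)=1$ the neighbor of $x$ in $R$ is not a port. Moreover, a total of at most $r(x)-1$ can be distributed among the exits incident with $x$ so that:*

1. *an exit of a one-vertex piece receives $1$;*
2. *if $x$ is incident with exactly one exit of a piece, this exit receives at least $2/3$;*
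3. *if $x$ is incident with $j\ge2$ exits of a piece, each receives at least $(j-1)/j$.*

*In particular, every exit receives at least $1/2$.*

*Proof.* If some neighbor of $x$ in $R$ is not a port, give $1$ to every exit incident with $x$. From now on, assume that all $r(x)$ edges from $x$ to $R$ are exits.

If $j\ge2$ of them belong to one piece, give $(j-1)/j$ to each of those $j$ exits and $1$ to every other exit.

Otherwise the exits belong to distinct pieces. Let $h$ of these pieces have at least two vertices. Suppose that $h\le2$, and put $x$ back. No cycle is created, and $x$ has at most two non-leaf neighbors. Since $x$ is attached only at ports, the same bound holds for every other vertex. This contradicts the minimality of $X$, so $h\ge3$. Give $(h-1)/h$ to the exit of each of these $h$ pieces and $1$ to every other exit.

In the last two cases $r(x)\ge2$, which proves the first assertion. ∎

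**Lemma 9.** *Every minimal hitting set $X$ of $H$ has $c_H(X)\le2\Lambda$.*

*Proof.* We show that the right-hand side of (2) is nonnegative. We have three sources of credit:

- each $x\in Y$ has $r(x)-1$, which it gives to exits as in Lemma 8;
- each marked arc with tail in $Y$ has $1/2$;
- each tip in $R$ has $1$.

From these we must pay $c_H(X\setminus B)$, and also $2$ for each piece.

We first pay $c_H(X\setminus B)$. Let $u\in B$ with $c_H(L(u)\cap X)>0$. This amount is at most $1/2$, and $d(u)\le2$. By Lemma 7, $u$ lies in $R$, is not a port, and has $r(u)=1$. If $u$ is a tip, its own credit pays. Otherwise $u$ has a neighbor $x\in Y$. The arc $(x,u)$ is marked by (M1), and its credit pays.

No credit belonging to an exit or a port has been used so far. Each piece now collects

- what its exits receive in Lemma 8,
- a further $1/2$ for each of its marked exits, and
- $1$ for each of its ports that is a tip.

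Thus every exit is worth at least $1/2$, and every marked exit is worth at least $1$. We show that each piece $K$ collects at least $2$. We repeatedly use the following fact: a leaf of $K$ that is a port and lies in $B$ has at least one exit, and it is bare if it has exactly one.

*Case 1: $K$ is a single vertex $u$.* By Lemma 7, $L(u)=\varnothing$. So $u$ has at least two exits, and each receives $1$.

*Case 2: $K$ is not a star.* We show that each of the two ends collects at least $1$. Let $s$ be the center of an end.

- If the end has at least two exits, we are done.
- If it has no exit, then all its leaves are pendant and $d(s)=1$. So $s$ is a tip, which gives $1$.
- If it has exactly one exit, then $d(s)=2$. If the exit is at $s$, then all leaves of the end are pendant, so the exit is marked by (M1). Otherwise it is at a bare neighbor of $s$, so it is marked by (M2). In both cases it is worth at least $1$.

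*Case 3: $K$ is a star with at least two vertices.* Let $s$ be its center. If $K$ is a single edge, choose as $s$ an endpoint of largest degree in $H$. In either case $s\in B$. Let $t$ be the number of exits of $K$. If $t\ge4$ we are done, so assume that $t\le3$.

Each body neighbor of $s$ defines a *direction*. A neighbor in $Y$ is a direction with one exit, located at $s$. A neighbor in $R$ is a leaf of $K$, and its direction consists of the exits at this leaf. Every direction has an exit, so $1\le d(s)\le t\le3$.

We claim that if $d(s)\le2$, then an exit that is alone in its direction is marked. If the exit is at a leaf, then this leaf is bare and (M2) applies. If it is at $s$ and $L(s)\neq\varnothing$, then (M1) applies. In the remaining situation $s$ is bare and $K$ is a single edge $su$. By the choice of $s$, we have $d(u)\le2$, so (M2) applies. This proves the claim.

Suppose that $d(s)=1$. Then $s$ is a tip and gives $1$. Either there are at least two exits, or there is a single exit, which is marked by the claim. So the exits give another $1$.

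Suppose that $d(s)=2$. If $t=2$, both exits are marked. If $t=3$, at least one of the three exits is marked. Either way, $K$ collects at least $2$.

Finally, suppose that $d(s)=t=3$. Each direction has one exit, so every leaf of $K$ in $B$ is bare. If the three exits go to three different vertices of $Y$, or all to the same one, then each receives at least $2/3$ by Lemma 8, and we are done.

Otherwise two of them go to the same vertex $x$. Then (M3) applies to the pair $x,s$, and marks an arc $(x,u)$ where $u$ is a bare common neighbor of $x$ and $s$. We have $u\notin Y$, for otherwise the only neighbor of $u$ in $R$ would be the port $s$, contrary to Lemma 8. Hence $u\in V(K)$ and $xu$ is a marked exit. So $K$ collects at least $1+\frac12+\frac12=2$. ∎

### 2.5. Proof of Theorem 2

If the body of $H$ is a cycle, apply Lemma 4. Otherwise take the function $c_H$ of Section 2.2, which is nonnegative and not identically zero. By Lemmas 9 and 6, every minimal hitting set $X$ satisfies
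$$c_H(X)\le2\Lambda\le2\,\mathrm{OPT}(H,c_H).$$

Rules (M1) and (M2) take constant time per arc. Rule (M3) takes constant time per vertex $s$, because $x$ must be a neighbor of $s$ or the other neighbor of a bare neighbor of $s$. So $c_H$ is computed with a linear number of operations. ∎

## 3. Running-time analysis

Let $n:=|V(G)|$.

**Lemma 10.** *Algorithm 1 performs $\mathcal O(n(n+|E(G)|))$ arithmetic operations and runs in polynomial time.*

*Proof.* Step 2 removes a vertex, and Step 3 creates a vertex of cost zero. So there are at most $2n+1$ calls. Caterpillar forests can be recognized in linear time, so each call uses linearly many operations.

To bound the size of the numbers, note that scaling $c$ or $c_H$ does not change the output. Scale $c$ to be integral. Scale $c_H$ to be integral as well, which gives entries with $\mathcal O(n)$ bits. If $a$ is a vertex whose cost drops to zero in Step 3, we may recurse with the integral function $c_H(a)\,c-c(a)\,c_H$. Each call then adds only $\mathcal O(n)$ bits to the costs. ∎

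*Proof of Theorem 1.* We show by induction on the recursion that the output $X$ is a minimal hitting set with $c(X)\le2\,\mathrm{OPT}(G,c)$. This is clear in Step 1.

In Step 2, every vertex of $X'$ is needed already in $G-u$, and $u$ is added only if it is needed. So $X$ is a minimal hitting set. Moreover,
$$c(X)=c(X')\le2\,\mathrm{OPT}(G-u,c)\le2\,\mathrm{OPT}(G,c).$$

In Step 3, let $c':=c-\lambda c_H$. Since $H$ is a component of $G$, the set $X\cap V(H)$ is a minimal hitting set of $H$. By induction and Theorem 2,
$$c(X)=c'(X)+\lambda c_H(X)\le2\,\mathrm{OPT}(G,c')+2\lambda\,\mathrm{OPT}(H,c_H)\le2\,\mathrm{OPT}(G,c).$$
Lemma 10 bounds the running time. ∎

## 4. Polyhedral results

We now prove Theorem 3. As in the polyhedral part of [1], we delete the vertices with large LP value and aim to finish with an exact algorithm. Here an additional deletion step is needed in between, to bring the treewidth down to $2$.

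We use the orientation relaxation for pseudoforest deletion of Chandrasekaran, Chekuri, Fiorini, Kulkarni and Weltge [8]. Let $Q(G)$ be the set of nonnegative vectors $(x,y)$ satisfying
$$x_u+x_v+y_{uv}+y_{vu}\ge1\quad(uv\in E(G)),\qquad x_v+\sum_{u\in N(v)}y_{vu}\le1\quad(v\in V(G)).$$
A pseudoforest can be oriented so that all out-degrees are at most $1$. Hence, if $G-X$ is a pseudoforest, the incidence vector of $X$ extends to a point of $Q(G)$. Summing the constraints over any subgraph $F$ of $G$ gives
$$\sum_{v\in V(F)}(\deg_F(v)-1)\,x_v\ge|E(F)|-|V(F)|.\tag{3}$$

To *reduce* a vertex of degree at most $2$ is to delete it and, if it had two nonadjacent neighbors, to join them by an edge. This increases no degree.

Suppose that $J'$ is obtained from $J$ by reductions, and that $Y\subseteq V(J')$. If $J'-Y$ has treewidth at most $2$, then so does $J-Y$. Indeed, when a reduction is undone, the neighbors of the restored vertex outside $Y$ form a clique of size at most $2$ in the smaller graph.

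The next lemma is a weighted form of a bound of Edwards and Farr [11]. Let $\varphi(j):=\max\{0,(j-2)/(j+1)\}$.

**Lemma 11.** *Given a graph $J$ and weights $q:V(J)\to\mathbb Q_{\ge0}$, one can find in polynomial time a set $Y$ such that $J-Y$ has treewidth at most $2$ and*
$$q(Y)\le\Phi(J):=\sum_{v\in V(J)}q(v)\,\varphi(\deg_J(v)).$$

*Proof.* We use induction on $|V(J)|$, the empty graph being trivial. Reductions do not increase $\Phi$, so we may assume that $J$ has minimum degree at least $3$. For $j\ge3$, we have $1-\varphi(j)=3/(j+1)$ and $\varphi(j)-\varphi(j-1)=3/(j(j+1))$. Therefore
$$q(v)+\Phi(J-v)-\Phi(J)=\frac{3q(v)}{\deg(v)+1}-\sum_{u\in N(v)}\frac{3q(u)}{\deg(u)(\deg(u)+1)} .$$
The right-hand sides sum to zero over all $v$. Choose $v$ for which the value is at most zero, put $v$ in $Y$, and continue with $J-v$. ∎

**Lemma 12.** *Given a rational point $(x,y)\in Q(G)$, one can find in polynomial time a set $S$ such that $G-S$ has treewidth at most $2$ and*
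$$|S|+x(V(G)\setminus S)\le\tfrac{21}{10}\,x(V(G)).$$

*Proof.* Let $Z:=\{v:x_v\ge10/21\}$ and $V_0:=V(G)\setminus Z$. Then $|Z|\le\frac{21}{10}x(Z)$.

Apply reductions to $G[V_0]$ for as long as possible. The result $J$ is empty or has minimum degree at least $3$. Write $d_v:=\deg_J(v)$ and $z:=x(V_0\setminus V(J))$. The graph $G[V_0]$ contains a subdivision of $J$ whose branch vertices are the vertices of $J$. Applying (3) to this subdivision gives
$$\sum_{v\in V(J)}\Bigl(\frac{d_v-2}{2}-(d_v-1)x_v\Bigr)\le z.\tag{4}$$

We claim that for every integer $j\ge3$ and every $\xi\in[0,10/21]$,
$$\xi+(1-\xi)\frac{j-2}{j+1}\le\frac{21}{10}\xi+\frac12\Bigl(\frac{j-2}{2}-(j-1)\xi\Bigr).\tag{5}$$
Both sides are affine in $\xi$, so it suffices to check the endpoints. At $\xi=0$, the inequality reads $(j-2)/(j+1)\le(j-2)/4$, which holds. At $\xi=10/21$, it reads
$$1-\frac{11}{7(j+1)}\le1+\frac{j-22}{84}.$$
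This is equivalent to $(j-10)(j-11)\ge0$, which holds for all integers $j$. The claim follows.

Apply Lemma 11 to $J$ with $q(v):=1-x_v$ to obtain a set $Y$. By (5) and (4),
$$
\begin{aligned}
|Y|+x(V_0\setminus Y)=x(V_0)+q(Y)&\le z+\sum_{v\in V(J)}\Bigl(x_v+(1-x_v)\frac{d_v-2}{d_v+1}\Bigr)\\
&\le\frac32z+\frac{21}{10}x(V(J))\le\frac{21}{10}x(V_0).
\end{aligned}
$$
The graph $G[V_0]-Y$ has treewidth at most $2$, so $S:=Z\cup Y$ is as required. ∎

*Proof of Theorem 3.* We use the round-or-cut method of Carr, Fleischer, Leung and Phillips [7]. For $W\subseteq V(G)$, let $\mathrm{opt}(W)$ be the optimum of $\mathcal C$-Deletion on $G[W]$.

For each $\ell\in\{0,\dots,n\}$, consider the polytope of points $(x,y)\in Q(G)$ with $x(V(G))\le\ell$ and
$$x(W)\ge\mathrm{opt}(W)\quad\text{whenever $G[W]$ has treewidth at most $2$.}\tag{6}$$
Since $\mathcal C$ is a hereditary class of pseudoforests, every solution of size at most $\ell$ gives a point of this polytope.

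Run the ellipsoid method with the following routine. Given a query point, first check the constraints of $Q(G)$ and the bound $x(V(G))\le\ell$, and return a violated one if there is any. Otherwise compute $S$ by Lemma 12, and let $W:=V(G)\setminus S$. Then compute an optimal solution $S'$ for $G[W]$, which takes polynomial time by hypothesis.

- If $|S'|>x(W)$, return the violated inequality (6).
- If $|S'|\le x(W)$, stop. The set $S\cup S'$ is a solution of size at most $|S|+x(W)\le\frac{21}{10}\ell$.

All returned inequalities have polynomial encoding length. Hence, after polynomially many queries, either the routine stops or the ellipsoid method certifies that the returned inequalities have no common solution [15]. The second outcome is impossible when $\ell=\mathrm{opt}(V(G))$. So the smallest solution found over all $\ell$ is a $21/10$-approximation. ∎

## 5. Conclusion

Theorem 1 settles the constant-factor approximability of pathwidth-one vertex deletion under the Unique Games Conjecture. The threshold is $2$, as it is for Vertex Cover and Feedback Vertex Set. Two properties of caterpillars drive the proof. A caterpillar has at most two ends, which limits the charges in Lemma 6. Each end can be extended, which provides the exits used in Lemma 9.

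A general hereditary class of forests need not have either property. Theorem 3 nevertheless comes within $1/10$ of ratio $2$ for unit costs. Our first open question is whether ratio $2$ holds for every class in that theorem. The second is whether the theorem extends to arbitrary vertex costs.

Our third question concerns interval vertex deletion, of which POVD on triangle-free graphs is a special case. Does it have a $2$-approximation on all graphs? A natural approach would combine the cost function of Section 2 with the treatment of cliques and twins in [1].
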